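# Backward uniqueness and optimal stability for parabolic equations under the Osgood condition alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove backward uniqueness for parabolic equations whose symmetric principal part is Osgood continuous in time and merely bounded and measurable in space. The result holds for abstract Hermitian forms, so it covers arbitrary domains, systems and higher-order operators. For every Osgood modulus μ we also determine the modulus of conditional stability up to the endpoint of the time interval. It is the heat-equation modulus $|\log\varepsilon|^{-1/2}$ transported by the flow of $\dot r=\mu(r)$, and examples show that this is optimal up to constants. Finally, we show that symmetry is essential: backward uniqueness fails for a real non-symmetric matrix that is $C^\infty$ in time and Hölder continuous of every order less than one in space.

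## 1. Introduction and results

Consider the uniformly parabolic equation
$$\partial_tu=\operatorname{div}(a(t,x)\nabla u),\qquad 0<t<1. \tag{1}$$
Does $u(1)$ determine $u$, and how stably? We write (1) forward in time, so the "final time" of the backward problem in [4] is $t=0$ here. Other time intervals reduce to $[0,1]$ by scaling.

A *modulus* is a continuous, concave, nondecreasing function $\mu$ on $[0,\infty)$ with $\mu(0)=0$. We normalize it by $\mu(1)\ge1$, so that $\mu(s)\ge s$ on $[0,1]$. It is *Osgood* if $\int_0^1ds/\mu(s)=\infty$.

### Previous results

The following results concern symmetric $a$.

* Lions and Malgrange [13] proved backward uniqueness for coefficients Lipschitz in $t$, with no regularity in $x$.
* Miller [16] gave a counterexample that is Hölder in $t$. Mandache [15] gave one for every non-Osgood modulus.
* For Osgood moduli, Del Santo and Prizzi proved uniqueness on $\mathbb R^n$ when $a$ is $C^2$ in $x$ [8], and later when it is Lipschitz in $x$ [10]. The weakest spatial hypothesis I know is that of Del Santo, Jäh and Paicu [6]. They require the modulus $\sqrt{\mu(s^2)}$ in $x$, with some technical conditions. For log-Lipschitz $\mu$ this is $s|\log s|^{1/2}$.
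* For coefficients Lipschitz in $t$, Hölder stability away from the endpoint goes back to Agmon and Nirenberg [1].
* For coefficients log-Lipschitz in $t$ and Lipschitz in $x$ on $\mathbb R^n$, stability away from the endpoint was proved in [9, 7]. Casagrande, Del Santo and Prizzi [4] obtained a bound by some negative power of $|\log\varepsilon|$ up to the endpoint.
* For general Osgood moduli, stability was known for coefficients independent of $x$, away from the endpoint [3].

Thus, below Lipschitz regularity in time, even uniqueness required almost one full derivative in space. We remove this requirement entirely. Moduli that degenerate at a single time [11] are a separate issue and are not treated here.

### Uniqueness and stability

Let $V\subset H\subset V'$ be a Gelfand triple of separable real or complex Hilbert spaces. Write $|\cdot|$ for the norm of $H$ and $\|\cdot\|$ for that of $V$, with $|v|\le\|v\|$. Let $A(t):V\to V'$ be bounded Hermitian operators such that
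$$\langle A(t)v,v\rangle\ge\|v\|^2,\qquad \|A(t)-A(s)\|_{V\to V'}\le\mu(|t-s|). \tag{2}$$
Let $A_0$ be the self-adjoint operator in $H$ associated with $A(0)$.

A *solution* is a function $u\in L^2(0,1;V)\cap H^1(0,1;V')\subset C([0,1];H)$ such that, for a fixed $\beta\ge0$ and almost every $t$,
$$|\langle u'+A(t)u,v\rangle|\le\beta\big(\|u\|\,|v|+|u|\,\|v\|\big)\qquad\text{for all }v\in V. \tag{3}$$

Let $\Phi_s$ be the flow of $\dot r=\mu(r)$, defined for $r>0$ and $s\ge0$ by
$$\int_r^{\Phi_s(r)}\frac{d\sigma}{\mu(\sigma)}=s.$$
The Osgood condition says precisely that $\Phi_s(r)\to0$ as $r\to0$, for each $s>0$.

**Theorem 1.** *Assume (2) with $\mu$ Osgood, and let $u$ be a solution. If $u(1)=0$, then $u\equiv0$.*

*More precisely, put*
$$K=1+8(1+3\beta)^2,\qquad \delta=\Phi_K\big(|\log\varepsilon|^{-1/2}\big),$$
*where $\varepsilon\in(0,1)$ is so small that $K\mu(\delta)\le1$. Suppose that $|u(0)|\le1$ and $|u(1)|\le\varepsilon$.*

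*(a) We have*
$$|u(t)|^2\le2\exp\Big(-\frac t{2\delta^2}\Big)\quad(0\le t\le1),\qquad\text{hence}\qquad \|u\|_{L^2(0,1;H)}\le2\delta.$$

*(b) If also $|A_0^{\theta/2}u(0)|\le1$ for some $\theta>0$, then*
$$|u(0)|^2\le4\delta^{2\theta}+3\varepsilon,\qquad \sup_{0\le t\le1}|u(t)|\le C_{\theta,\beta}\,\delta^\theta.$$

**Application to differential equations.** Let $\Omega$ be any open subset of $\mathbb R^n$, or a torus. Let $V$ be a closed subspace with $H^1_0(\Omega)\subset V\subset H^1(\Omega)$. Let $a$ be bounded, measurable and symmetric, with
$$a\ge\nu I>0,\qquad \|a(t)-a(s)\|_{L^\infty}\le\nu\mu(|t-s|).$$
Take $H=L^2(\Omega)$, $\|v\|^2=\int(\nu|\nabla v|^2+|v|^2)$ and $A(t)=1-\operatorname{div}a(t)\nabla$. Then Theorem 1 applies to all energy solutions of
$$\partial_tu=\operatorname{div}(a\nabla u+b_1u)+b_2\cdot\nabla u+b_0u,\qquad b_0,b_1,b_2\in L^\infty.$$
The case $\theta=1$ of (b) corresponds to an a priori bound in $H^1$.

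### Optimality for every modulus

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, with coordinates $(x,y)$. Matrices carry the operator norm.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $\mu$ be Osgood, let $\varepsilon$ be sufficiently small, and put $\delta_*=\Phi_c(|\log\varepsilon|^{-1/2})$. Then there is a smooth real symmetric matrix $a$ on $[0,1]\times\mathbb T^2$ with*
$$|a-I|\le\tfrac12,\qquad|\nabla a|\le1,\qquad\|a(t)-a(s)\|_{L^\infty}\le\tfrac12\mu(|t-s|),$$
*and a smooth solution of (1) such that $\|u(1)\|_{L^2}\le\varepsilon\|u(0)\|_{L^2}$ and*
$$u=e^{-k^2t}\cos kx\quad\text{for }t\le\tfrac12,\qquad 1\le k\le(c\delta_*)^{-1}.$$

If this solution is normalized by $|u(0)|=1$, then
$$|u(t)|^2\ge\exp\big(-2t/(c\delta_*)^2\big)\quad(t\le\tfrac12),\qquad \|u\|_{L^2(0,1;H)}\ge c\delta_*/2.$$
If it is normalized as in (b), then $|u(0)|\ge(c\delta_*/2)^\theta$. So the rates in Theorem 1 are optimal up to multiplicative constants and the value of the flow time $K$. On the torus, Lipschitz regularity in space does not improve them.

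Here are three examples, with $L\ge1$.

| $\mu(s)$ near $0$ | order of $\delta$ |
|---|---|
| $Ls$ | $\lvert\log\varepsilon\rvert^{-1/2}$ |
| $Ls\log(e/s)$ | $\lvert\log\varepsilon\rvert^{-\frac12e^{-KL}}$ |
| $s\log\frac1s\,\log\log\frac1s$ | $\exp\big(-(\tfrac12\log\lvert\log\varepsilon\rvert)^{e^{-K}}\big)$ |

The second row contains the stability theorems of [9, 7, 4]. By Theorem 2, the exponential decay of its exponent in $L$ is unavoidable. In the third row, no negative power of $|\log\varepsilon|$ is a valid bound.

### Symmetry cannot be dropped

On $\mathbb R^n$ or a torus, a real antisymmetric part of $a$ that is uniformly Lipschitz in space contributes only a bounded drift. Theorem 1 therefore allows it. Hölder regularity is not enough, even for coefficients that are $C^\infty$ in time.

**Theorem 3.** *There is a real non-symmetric matrix $a$ with $|a-I|\le\frac12$ and*
$$a\in C^\infty\big([0,1];C^\alpha(\mathbb T^2)\big)\qquad\text{for every }\alpha\in(0,1),$$
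*such that (1) has a solution $u\in C^\infty([0,1]\times\mathbb T^2)$ with $u(0)\ne0$ and $u(1)=0$.*

In particular, the Lions–Malgrange theorem is false without symmetry, already for real scalar equations. To my knowledge all three theorems are new. Their proofs are independent, and auxiliary notation is local to each section.

## 2. Proof of Theorem 1

The classical arguments test the equation with $(A-\lambda)u$. Suppose $A$ is replaced by a time average $B$. Then the error $(A-B)u$ lies only in $V'$ and cannot be paired with that test function. We test instead with the Cayley transform $(B+\lambda)^{-1}(B-\lambda)u$. It lies in $V$, and the dissipation it produces controls its $V$-norm.

Averaging in time at a frequency-dependent scale is a standard device for hyperbolic equations [5]. Weights adapted to $\mu$ are due to Tarama [18]. The use of a monotone indefinite quadratic form resembles the cone conditions of [14].

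### Step 1. The weight

Put $\kappa=K-1=8(1+3\beta)^2$ and $\Lambda=|\log\varepsilon|$. On $[0,1]$ define
$$h(t)=\Phi_{\kappa(1-t)}(\Lambda^{-1/2}),\quad m=\mu(h),\quad\lambda=\frac1{hm},\quad\omega=\frac mh=\lambda m^2,\quad\varphi(t)=\int_0^t\lambda.$$
Then $h'=-\kappa m$. Since $h\le\delta$, we have $m\le1/\kappa\le1/8$. Hence $h<1$ and $\omega\ge1$.

A concave function is locally Lipschitz on $(0,\infty)$, so $\lambda$ is Lipschitz. Since $m$ is nonincreasing,
$$\lambda'/\lambda\ge-h'/h=\kappa\omega\qquad\text{a.e.} \tag{4}$$
Also $\delta=\Phi_1(h(0))\ge h(0)+m(0)\ge2\lambda(0)^{-1/2}$, and $\lambda(1)\le h(1)^{-2}=\Lambda$. By (4), $\lambda\le\lambda'/8$. Therefore
$$\lambda(t)\ge4/\delta^2,\qquad\varphi(1)\le\Lambda/8. \tag{5}$$

Set $w=e^\varphi u$. Then $|w(0)|\le1$ and $|w(1)|^2\le e^{\Lambda/4}\varepsilon^2\le\varepsilon$.

### Step 2. Averaging

Extend $A$ by $A(t)=A(1)$ for $t>1$, and put
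$$B(t)=\frac1{h(t)}\int_t^{t+h(t)}A(s)\,ds,\qquad b[v]=\langle B(t)v,v\rangle\ge\|v\|^2.$$
Then $B$ is $C^1$ in operator norm, with
$$B'=\frac{A(t+h)-A(t)}h+\frac{h'}h\big(A(t+h)-B\big).$$
Since $|h'|\le1$,
$$\|A-B\|_{V\to V'}\le m,\qquad\|B'\|_{V\to V'}\le2\omega. \tag{6}$$
In particular $b[v]\le\frac98\langle Av,v\rangle$.

### Step 3. A monotone quantity

Let $R=(B+\lambda)^{-1}:V'\to V$, and define
$$y=2\lambda Rw,\qquad z=w-y,\qquad Q=(w,z)_H=|w|^2-2\lambda\langle w,Rw\rangle.$$
We have $By=2\lambda w-\lambda y=\lambda(w+z)$. Pairing with $y=w-z$ gives
$$b[y]=\lambda\big(|w|^2-|z|^2\big). \tag{7}$$
Thus $|z|\le|w|$ and $|Q|\le|w|^2$ for every $t$.

For almost every $t$ we have $w\in V$. At those times $z\in V$ and
$$(B+\lambda)z=(B-\lambda)w. \tag{8}$$
Put $D=b[z]+\lambda|z|^2$. By the definition of $D$ and by (7),
$$\|z\|\le\sqrt D,\qquad\sqrt\lambda\,|z|\le\sqrt D,\qquad\|w\|\le\|y\|+\|z\|\le\sqrt\lambda\,|w|+\sqrt D. \tag{9}$$

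**Lemma 4.** *The function $Q$ is absolutely continuous, and $Q'\le-D/2$ almost everywhere.*

*Proof.* The function $|w|^2$ is absolutely continuous with derivative $2\operatorname{Re}\langle w',w\rangle$. The family $\lambda R$ is Lipschitz with values in $\mathcal L(V',V)$, and almost everywhere
$$(\lambda R)'=\lambda'RBR-\lambda RB'R.$$
Since $w\in H^1(0,1;V')$, the function $Q$ is absolutely continuous, and
$$Q'=2\operatorname{Re}\langle w',z\rangle-\frac{\lambda'}{2\lambda^2}b[y]+\frac1{2\lambda}\langle B'y,y\rangle.$$
By (4), (6) and (7), the last two terms together are at most
$$-\Big(\frac\kappa2-1\Big)\omega\big(|w|^2-|z|^2\big)\le-\Big(\frac\kappa2-1\Big)\omega|w|^2+\frac\kappa2m^2D. \tag{10}$$
Here we used $\omega|z|^2=m^2\lambda|z|^2\le m^2D$.

Next write
$$w'=-(B-\lambda)w+(B-A)w+f,\qquad f=e^\varphi(u'+Au).$$
By (8), $\langle(B-\lambda)w,z\rangle=D$. By (6) and (9),
$$|\langle(B-A)w,z\rangle|\le m\|w\|\,\|z\|\le\sqrt\omega\,|w|\sqrt D+mD.$$
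By (3), (9) and $|z|\le|w|$,
$$|\langle f,z\rangle|\le\beta\big(\sqrt\lambda\,|w|\,|z|+\sqrt D\,|z|+|w|\sqrt D\big)\le3\beta|w|\sqrt D.$$
Since $\omega\ge1$ and $(1+3\beta)^2=\kappa/8$, we obtain
$$2\operatorname{Re}\langle w',z\rangle\le-2(1-m)D+2(1+3\beta)\sqrt\omega\,|w|\sqrt D\le-(1-2m)D+\frac\kappa8\,\omega|w|^2.$$
Now add (10). The coefficient of $\omega|w|^2$ is $1-3\kappa/8<0$. The coefficient of $D$ is $-1+2m+\kappa m^2/2\le-1+5/16$. This proves the lemma. ∎

Integrating, and using $|Q|\le|w|^2$, we get
$$\int_0^1D\,dt\le2\big(Q(0)-Q(1)\big)\le4,\qquad Q(0)\ge Q(1)\ge-\varepsilon. \tag{11}$$

### Step 4. Proof of (a) and of uniqueness

By (8) and the Cauchy–Schwarz inequality for the form of $B+\lambda$,
$$\lambda|w|^2-b[w]=-\langle(B+\lambda)z,w\rangle\le\tfrac12D+\tfrac12\big(b[w]+\lambda|w|^2\big).$$
Hence $\lambda|w|^2\le3b[w]+D\le4\langle Aw,w\rangle+D$.

Testing (3) with $u$ gives the energy inequality
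$$(|u|^2)'\le-2\langle Au,u\rangle+4\beta\|u\|\,|u|\le-\langle Au,u\rangle+4\beta^2|u|^2. \tag{12}$$
Since $\lambda=\omega/m^2\ge\kappa^2\ge32\beta^2$, these two estimates yield
$$(|u|^2)'+\frac\lambda8|u|^2\le\frac14e^{-2\varphi}D.$$
Multiply by $e^{\varphi/8}$ and integrate. By (11), $e^{\varphi(t)/8}|u(t)|^2\le2$. By (5), $\varphi(t)\ge4t/\delta^2$. This proves (a).

If $u(1)=0$, rescale so that $|u(0)|\le1$ and let $\varepsilon\to0$. The Osgood condition gives $\delta\to0$. So $u(t)=0$ for $t>0$, and for $t=0$ by continuity.

### Step 5. Proof of (b)

Write $\lambda_0=\lambda(0)$. Since $B(0)\le2A(0)$ as forms, $R(0)\ge(2A_0+\lambda_0)^{-1}$ on $H$. For every $s\ge0$,
$$1-\frac{2\lambda_0}{2s+\lambda_0}\le-\frac13+\frac43\Big(\frac{4s}{\lambda_0}\Big)^\theta,$$
as one sees by separating the cases $s\le\lambda_0/4$ and $s>\lambda_0/4$. The spectral theorem for $A_0$, together with (5) and (11), gives
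$$-\varepsilon\le Q(0)\le-\tfrac13|u(0)|^2+\tfrac43\delta^{2\theta}.$$
This is the first estimate of (b). The second follows because $\varepsilon\le e^{-1/\delta^2}\le C_\theta\delta^{2\theta}$, and because $|u(t)|^2\le e^{4\beta^2}|u(0)|^2$ by (12). ∎

## 3. Proof of Theorem 2

We transfer the solution repeatedly to higher Fourier modes. This scheme, and corrections of the type (13) below, come from the constructions of Pliś [17] and Miller [16]; see also Krymskii, Logunov and Pagano [12]. The point here is to choose the scales so that they match Theorem 1 for every $\mu$.

In this section $C$ denotes absolute constants. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac34,\infty)$.

### An identity

For $X=kx$, $Y=ly$ and $s\in[0,1]$, put
$$E_s=\begin{pmatrix}\dfrac{2s\sin^2Y-\cos X\cos Y}{k^2}&-\dfrac{2\sin X\sin Y}{kl}\\[2mm]-\dfrac{2\sin X\sin Y}{kl}&0\end{pmatrix}.$$
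Then
$$E_s\nabla(\cos X+s\cos Y)=\Big(\frac{\sin X\cos X\cos Y}k,\ \frac{2\sin^2X\sin Y}l\Big),$$
and therefore
$$\operatorname{div}\big(E_s\nabla(\cos X+s\cos Y)\big)=\cos Y. \tag{13}$$
Exchanging the roles of $(x,k)$ and $(y,l)$ gives a symmetric matrix $\widetilde E_s$ with $\operatorname{div}(\widetilde E_s\nabla(s\cos X+\cos Y))=\cos X$.

### One transfer

Let $\eta\in(0,\frac12]$ be a small absolute constant, fixed below. For a positive integer $k$ put $\tau=1/(\eta k)$, and suppose that $\mu(\tau)<1$. Then $\eta k\mu(\tau)=\mu(\tau)/\tau\ge1$. So the integer $l=k+\lceil\eta k\mu(\tau)\rceil$ satisfies
$$\eta\mu(\tau)\le l/k-1\le2\eta\mu(\tau)\le1. \tag{14}$$
Let $a_*=\operatorname{diag}(1,k^2/l^2)$. Both $\cos X$ and $\cos Y$ are eigenfunctions of $-\operatorname{div}a_*\nabla$ with eigenvalue $k^2$.

We use four consecutive time intervals of length $\tau$. On each of them let $s=\chi((t-t_*)/\tau)$, where $t_*$ is its left endpoint, and define $a$ and $u$ as follows.

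| Interval | $a$ | $u$ |
|---|---|---|
| 1 | $I+s(a_*-I)$ | $p(t)\cos X$ |
| 2 | $a_*+s'E_s$ | $p(t)(\cos X+s\cos Y)$ |
| 3 | $a_*-s'\widetilde E_{1-s}$ | $p(t)((1-s)\cos X+\cos Y)$ |
| 4 | $a_*+s(I-a_*)$ | $p(t)\cos Y$ |

Here $p$ is continuous, with $p'=-k^2p$ on the first three intervals and $p'=-l^2a_{22}p$ on the fourth. By (13), $u$ solves (1). Both $a$ and $u$ are smooth, and $a=I$ near the beginning and the end of the transfer.

Use (14), together with $1/(\tau k^2)=\eta^2\tau\le\eta\mu(\tau)$ and $1/(\tau k)=\eta$. We get
$$|a-I|+\tau|\partial_ta|\le C\eta\mu(\tau),\qquad|\nabla a|\le C\eta.$$
Concavity and monotonicity give $\mu(\tau)\min(1,r/\tau)\le\mu(r)$. So within one transfer
$$\|a(t)-a(t')\|_{L^\infty}\le C\eta\mu(|t-t'|).$$
Since $a=I$ at both ends, the same bound, with $C$ doubled, holds for any concatenation of transfers. Fix $\eta$ so small that the three bounds on $a$ in Theorem 2 hold.

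Let $\tilde\tau=1/(\eta l)$. By (14), $\tau-\tilde\tau\ge\frac12\eta\tau\mu(\tau)$. Thus the duration of the transfer satisfies
$$4\tau\le\frac8\eta\int_{\tilde\tau}^\tau\frac{dr}{\mu(r)}. \tag{15}$$

### Iteration

Set $c=\eta/64$, $\Lambda=|\log\varepsilon|$ and $k_0=\lceil1/(\eta\delta_*)\rceil$. Take $\varepsilon$ so small that $\delta_*\le1/32$ and $\mu(\delta_*)<1$. Then $k_0\le(c\delta_*)^{-1}$.

On $[0,\frac12]$ take $a=I$ and $u=e^{-k_0^2t}\cos k_0x$. Then perform successive transfers $k_0\to k_1\to\cdots$, alternating the roles of $x$ and $y$. The corresponding times $\tau_j=1/(\eta k_j)$ decrease, and $\tau_0\le\delta_*$. Stop on reaching the first $k_J$ with $\tau_J\le\Lambda^{-1/2}$.

By (15), all transfers except the last take total time at most
$$\frac8\eta\int_{\Lambda^{-1/2}}^{\delta_*}\frac{dr}{\mu(r)}=\frac{8c}\eta=\frac18.$$
The last takes at most $4\delta_*\le\frac18$. So the transfers are finished by time $\frac34$, and we continue with $a=I$.

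The $L^2$ norm of $u$ never increases. On $[\frac34,1]$ it decays at the rate $k_J^2\ge\Lambda/\eta^2\ge4\Lambda$. Hence $\|u(1)\|_{L^2}\le e^{-\Lambda}\|u(0)\|_{L^2}$. ∎

## 4. Proof of Theorem 3

A small non-symmetric perturbation oscillating in $y$ can act as a large drift in $x$. The drift has opposite signs on the $\cos my$ and $\sin my$ components of the solution. We concentrate each component near a sink of its own drift. Its frequency can then double while the coefficients vary slowly. As in the constructions of Cohen [2] and Pliś [17], each piece is cut off only where another piece dominates it.

### 4.1. Two algebraic lemmas

**Lemma 5.** *Let $P,Q,U$ be smooth functions of $(t,x)$, let $\vartheta=my+\text{const}$, and put*
$$\mathcal E[P,Q,\vartheta]=\begin{pmatrix}0&-3m^{-1}P\sin\vartheta\cos\vartheta\\ m^{-1}P\sin\vartheta\cos\vartheta&m^{-2}(P_x\sin^2\vartheta-Q)\end{pmatrix}.$$
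*Then*
$$\operatorname{div}\big(\mathcal E\nabla(U\cos\vartheta)\big)=(PU_x+QU)\cos\vartheta,$$
$$\operatorname{div}\big(\mathcal E\nabla(U\sin\vartheta)\big)=(-(PU)_x+QU)\sin\vartheta.$$

*Proof.* Write $s=\sin\vartheta$ and $c=\cos\vartheta$. The two fluxes are
$$\Big(3PUs^2c,\ \frac{PU_xsc^2-P_xUs^3+QUs}m\Big)\quad\text{and}\quad\Big(-3PUsc^2,\ \frac{(PU)_xs^2c-QUc}m\Big).$$
Take divergences and use $s^2+c^2=1$. ∎

The next lemma absorbs an error into the coefficient matrix, even at nondegenerate critical points of the solution. Let $O$ be the rotation of the plane by $\pi/2$.

**Lemma 6.** *Let $v$ and $\rho>0$ be smooth real functions of $(t,x,y)$. Let $J$ be a smooth planar vector field, and let $N>0$. Put*
$$p=\frac{\nabla v}{N\rho},\qquad G=\frac{\nabla^2v}{N^2\rho},\qquad q=|p|^2+(\det G)^2.$$
*Suppose that $q>0$ on $\operatorname{supp}J$. Define*
$$\xi=\frac{\det G}{N^2\rho q}\,(\operatorname{adj}G)\,OJ,\qquad E^1=\frac{J\,p^T}{N\rho q}+O\,(D\xi)^T, \tag{16}$$
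*where $D\xi$ is the spatial Jacobian, and extend both by zero off $\operatorname{supp}J$. Then $E^1$ is smooth and $\operatorname{div}(E^1\nabla v)=\operatorname{div}J$.*

*Proof.* The formulas are smooth on the open set $\{q>0\}$ and vanish off $\operatorname{supp}J$. So the extensions are smooth. We have
$$\nabla(\xi\cdot\nabla v)=(D\xi)^T\nabla v+(\nabla^2v)\xi,\qquad O(\nabla^2v)\xi=-\frac{(\det G)^2}qJ.$$
Therefore
$$J+O\nabla(\xi\cdot\nabla v)=\frac{|p|^2}qJ+O(D\xi)^T\nabla v=E^1\nabla v.$$
A rotated gradient is divergence free, so the claim follows. ∎

### 4.2. Doubling a frequency

**Proposition 7.** *Let $n$ be large, $N=2^n$, $\tau=n^{-2}$ and $m\in\{N,2N\}$. There are smooth real $E$ and $u$ on $[0,3\tau]\times\mathbb T^2$ with $\partial_tu=\operatorname{div}((I+E)\nabla u)$ and the following properties.*

1. *$E=0$ near $t=0$ and near $t=3\tau$.*
2. *$u(0)=\cos Nx\cos my$ and $u(3\tau)=d\cos2Nx\cos my$, with $0<d\le e^{-N^2\tau}$.*
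3. *For all $i,j\ge0$ there is a constant $C$, independent of $n$, such that*
$$|\partial_t^j\nabla^iE|\le Cn^CN^{i-1},\qquad|\partial_t^j\nabla^iu|\le e^{Cn^3}.$$

*Proof.* We use three terms for families of functions depending on $n$. The constants may depend on the order of differentiation.

* A function is *slow* if it and each of its derivatives are $O(n^C)$.
* It belongs to $S(N^r)$ if $|\partial_t^j\nabla^if|\le Cn^CN^{r+i}$ for all $i,j\ge0$.
* It is *negligible* if it and each of its derivatives are $O(N^{-r})$ for every $r$.

**Step 1. One wave packet.** With $\chi$ as in Section 3, put
$$k(t)=N\big(1+\chi(t/\tau-1)\big),\qquad\gamma=\frac{k'}k,\qquad M(t)=n^3+\frac\pi4\Big(\gamma(t)-\int_0^t\gamma^2\Big).$$
The functions $\gamma$ and $M$ are slow, with $\gamma=O(n^2)$ and $M=n^3+O(n^2)$.

We look for $u$ in the form $u=\exp(-\int_0^t(k^2+m^2))\,v$. The equation becomes
$$\mathcal Lv:=\partial_tv-\Delta v-(k^2+m^2)v=\operatorname{div}(E\nabla v). \tag{17}$$

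Fix a smooth even function $g$ with $g(x)=|x|$ for $|x|\ge\pi/8$. For $|x|<\pi$ define the slow functions
$$\psi=\frac{\gamma x^2}4-Mg(x),\qquad P=2Mg'(x),\qquad Q=\psi_t-\psi_{xx}-\psi_x^2-P\psi_x.$$
Since $P=\gamma x-2\psi_x$, direct differentiation shows that $e^{\psi+ikx}$ solves
$$U_t-U_{xx}-k^2U=PU_x+QU. \tag{18}$$
So does its real part, which we denote by $U=e^\psi\cos kx$.

The function $P$ is odd in $x$, and $Q$ is even. For $x\ge\pi/8$, the relation $M'=\frac\pi4(\gamma'-\gamma^2)$ gives
$$P=2M,\qquad Q=\tfrac14(\gamma'-\gamma^2)(x^2-\pi x)-\tfrac12\gamma+M^2.$$
This expression for $Q$ is invariant under $x\mapsto\pi-x$. Consequently, for $\pi/8\le x\le7\pi/8$,
$$P(t,x)=-P(t,x-\pi)=2M(t),\qquad Q(t,x)=Q(t,x-\pi). \tag{19}$$

**Step 2. Periodization.** For $j\in\mathbb Z$ let $x_j=x-j\pi$. Let $\vartheta_j=my$ for even $j$, and $\vartheta_j=my-\pi/2$ for odd $j$. On the strip $|x_j|<7\pi/8$ define
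$$E^0=\mathcal E[P(t,x_j),Q(t,x_j),\vartheta_j].$$
These definitions agree on overlaps. Indeed, (19) holds there, $P_x=0$ there, and $\sin\vartheta_j\cos\vartheta_j$ changes sign when $j$ increases by one. Thus $E^0$ is smooth on $[0,3\tau]\times\mathbb T^2$, and $E^0\in S(N^{-1})$.

Fix a smooth cutoff $0\le\zeta\le1$ with $\zeta(x)=1$ for $|x|\le5\pi/8$ and $\zeta(x)=0$ for $|x|\ge3\pi/4$. Define the periodic functions
$$v^0=\sum_j(\zeta U)(t,x_j)\cos\vartheta_j,\qquad W=\sum_{j\text{ even}}(\zeta e^\psi)(t,x_j)-i\sum_{j\text{ odd}}(\zeta e^\psi)(t,x_j).$$

Derivatives of the cutoffs are supported in
$$\Sigma=\bigcup_j\{5\pi/8\le|x_j|\le3\pi/4\}.$$
At a point of the $j$-th set, exactly one other packet is present. Its index $j'=j\pm1$ satisfies $\pi/4\le|x_{j'}|\le3\pi/8$, so its cutoff equals one. For large $n$,
$$\psi(t,x_j)-\psi(t,x_{j'})\le-\frac\pi4M+Cn^2\le-\frac{n^3}2. \tag{20}$$

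The function $W$ takes values in a closed quadrant and never vanishes. So its principal logarithm $\Gamma=\log W$ is smooth and periodic, and $|\Gamma|\le Cn^3$.

Moreover, $\Gamma$ is slow. To see this, it suffices to bound each derivative of $W$ by $Cn^C|W|$. For terms in which $\zeta$ is not differentiated, use $(\zeta e^\psi)(t,x_j)\le|W|$. For the other terms, use (20).

**Step 3. Connection to pure modes.** On the *outer intervals* $[0,\tau]$ and $[2\tau,3\tau]$, the function $k$ is a constant even integer. There
$$v^0=\cos(kx)\operatorname{Re}e^{\Gamma+imy}.$$
Let $\sigma(t)=\chi(t/\tau)\chi(3-t/\tau)$. This function is slow, vanishes near $0$ and $3\tau$, and equals one on a neighborhood of $[\tau,2\tau]$. Define the smooth functions
$$v=\begin{cases}\cos(kx)\operatorname{Re}e^{\sigma\Gamma+imy}&\text{on the outer intervals},\\ v^0&\text{on }[\tau,2\tau],\end{cases}\qquad\rho=e^{\sigma\operatorname{Re}\Gamma}.$$
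Note that $\log\rho$ is slow.

Let $F=\mathcal Lv-\operatorname{div}(\sigma E^0\nabla v)$. By Lemma 5, $F$ is a linear combination of $\cos my$ and $\sin my$ with coefficients depending on $(t,x)$. Hence
$$F=\operatorname{div}J,\qquad J=(0,-m^{-2}F_y).$$

On the outer intervals we have $v/\rho\in S(1)$ and
$$\mathcal Lv=\operatorname{Re}\Big[e^{imy}\big(\cos(kx)(\partial_t-\partial_x^2)+2k\sin(kx)\,\partial_x\big)e^{\sigma\Gamma}\Big].$$
Since $E^0\in S(N^{-1})$, it follows that $F/\rho\in S(N)$. So $J/\rho\in S(1)$ on the outer intervals.

On $[\tau,2\tau]$, Lemma 5 and (18) give
$$F=-\sum_j\big(2\zeta'U_x+\zeta''U+P\zeta'U\big)(t,x_j)\cos\vartheta_j.$$
At these times $J$ is therefore supported in $\Sigma$. Also $J/\rho$ is negligible, by (20) and because $e^{-n^3/2}$ decays faster than every power of $N^{-1}$.

**Step 4. Removing the error.** We apply Lemma 6 to $v,\rho,J,N$. First we show that $q$ is bounded below on $\operatorname{supp}J$, uniformly for large $n$.

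On the outer intervals,
$$v/\rho=\cos(kx)\cos(my+\sigma\operatorname{Im}\Gamma).$$
On $[\tau,2\tau]\times\Sigma$, (20) shows that $v/\rho$ equals $\cos(kx_{j'})\cos\vartheta_{j'}$ up to a negligible term. In either case, call the arguments of the two cosines $X$ and $Y$. Put $\kappa_1=k/N$ and $\kappa_2=m/N$, which both lie in $[1,2]$. Since $\sigma\Gamma$ is slow, we have, uniformly as $n\to\infty$,
$$p=-(\kappa_1\sin X\cos Y,\ \kappa_2\cos X\sin Y)+o(1),$$
$$\det G=\kappa_1^2\kappa_2^2\big(\cos^2X\cos^2Y-\sin^2X\sin^2Y\big)+o(1).$$
The leading term of $p$ vanishes only if $\sin X=\sin Y=0$ or $\cos X=\cos Y=0$. At those points the leading term of $\det G$ is nonzero. By compactness, $q\ge c_0>0$ on both regions for large $n$.

On the outer intervals, $p$, $G$, $1/q$ and $J/\rho$ belong to $S(1)$. So (16) gives $\xi\in S(N^{-2})$ and $E^1\in S(N^{-1})$ there.

On $[\tau,2\tau]\times\Sigma$, each derivative of $p$, $G$ and $1/q$ is bounded by a power of $N$, while $J/\rho$ is negligible. So $E^1$ is negligible for $t\in[\tau,2\tau]$.

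Thus $E=\sigma E^0+E^1$ belongs to $S(N^{-1})$, and (17) holds exactly. Near the two endpoints we have $\sigma=0$ and $v=\cos kx\cos my$. Hence $F=0$ and $E=0$ there. Properties 1 and 2 follow. Finally, each derivative of $v$, and hence of $u$, is bounded by $e^{Cn^3}$. This completes property 3. ∎

### 4.3. Conclusion

For each $n\ge n_0$, apply Proposition 7 twice, the second time with $x$ and $y$ exchanged. Up to amplitudes, this gives
$$\cos2^nx\,\cos2^ny\ \longrightarrow\ \cos2^{n+1}x\,\cos2^ny\ \longrightarrow\ \cos2^{n+1}x\,\cos2^{n+1}y.$$
The total duration of all these stages is $T_*=6\sum_{n\ge n_0}n^{-2}$. Choose $n_0$ so large that $T_*<1$ and that $|E|\le\frac12$ in every stage.

Concatenate the stages on $[1-T_*,1)$, multiplying the solutions by constants so that they match, and put $a=I+E$. On $[0,1-T_*]$ take $a=I$ and extend the first mode as a solution of the heat equation. Near each junction, $a=I$ and $u$ is a single heat mode. So $a$ and $u$ are smooth for $t<1$, and $u(0)\neq0$.

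During stage $n$, interpolation between the bounds for $i=0$ and $i=1$ gives
$$\|\partial_t^j(a-I)\|_{C^\alpha(\mathbb T^2)}\le Cn^C2^{-(1-\alpha)n}.$$
This tends to zero for every $j$ and every $\alpha<1$. So setting $a(1)=I$ gives $a\in C^\infty([0,1];C^\alpha(\mathbb T^2))$.

By property 2, the amplitude at the start of stage $n>n_0$ is at most $\exp(-4^{n-1}/n^2)$. Each derivative of $u$ during that stage is therefore at most $\exp(Cn^3-4^{n-1}/n^2)$, which tends to zero. Thus $u$ extends smoothly to $t=1$, with $u(1)=0$. ∎
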